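\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2.5cm,right=2.5cm]{geometry}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\eA}{\varepsilon_{\mathrm A}}
\newcommand{\eM}{\varepsilon_{\mathrm M}}
\newcommand{\ml}{\mu_{\lim}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\pt}{\partial_t}
\newcommand{\pz}{\partial_z}
\newcommand{\pb}{\partial_{\bar b}}
\newcommand{\h}{{\mathsf h}}
\newcommand{\nh}{\nabla_{\mathsf h}}
\newcommand{\Ph}{P_{\mathsf h}}
\newcommand{\rc}{r^{\mathsf{cor}}}
\newcommand{\uc}{u_3^{\mathsf{cor}}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\az}{\mathfrak a_z}
\DeclareMathOperator{\av}{av}

\begin{document}
\title{A Short Proof of the Convergence Rates for the Three-Scale Low Mach and Alfv\'en Number Limit of Ideal Magnetohydrodynamics}
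\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short, self-contained proof is given of the theorem of Cheng, Ju and Schochet on uniform existence, convergence and convergence rates for compressible ideal magnetohydrodynamics with Mach and Alfv\'en numbers of different orders of smallness. One linear energy estimate is applied to the solution, to its time derivative, and to its derivative along the background field. An algebraic identity then shows that the vertical average of the solution remains well prepared, and the rates follow from the stability of the limit system. No eigenvectors for the intermediate waves, pseudodifferential commutators or time-integrated variables are needed. For every Sobolev index, the rate obtained for the corrected slow components is first order in the Mach number.
\end{abstract}

\section{Introduction}

Cheng, Ju and Schochet \cite{CJS18} studied symmetric hyperbolic systems
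\[
A_0(\eM V)V_t+\sum_i A_i(V)V_{x_i}=\frac1{\eA}\cL_{\mathrm A}V+\frac1{\eM}\cL_{\mathrm M}V
\]
with skew-adjoint large terms in the regime $\eA\ll\eM\ll1$. The classical estimate of Klainerman and Majda \cite{KM81} fails there, because the factor $\eM$ gained by differentiating $A_0$ no longer offsets the large terms. In \cite{CJS21} the same authors obtained convergence rates for the principal example, compressible ideal magnetohydrodynamics (MHD) in a strong vertical magnetic field. The purpose of this paper is to give a simpler proof of their main theorem.

The unknown is $V=(r,u,b)$, defined for $(x,y,z)\in\mathbb T^3$. The density is $\rho=1+\eM r$, the velocity is $u$, and the magnetic field is $e_z+\eA b$. The pressure $p(\rho)$ is smooth with $p'>0$. As in \cite{CJS21}, a rescaling is used to arrange that $p'(1)=1$. With $a:=p'(\rho)/\rho$, the equations are
\begin{subequations}\label{mhd}
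\begin{align}
a(\pt+u\cdot\nabla)r+\frac{p'(\rho)}{\eM}\nabla\cdot u&=0,\label{mhd:r}\\
\rho(\pt+u\cdot\nabla)u+\frac{p'(\rho)}{\eM}\nabla r+\nabla\frac{|b|^2}2-(b\cdot\nabla)b&=\frac{\pz b-\nabla b_3}{\eA},\\
(\pt+u\cdot\nabla)b+(\nabla\cdot u)b-(b\cdot\nabla)u&=\frac{\pz u-e_z\nabla\cdot u}{\eA},\label{mhd:b}
\end{align}
\end{subequations}
together with $\nabla\cdot b=0$. Put $\mu:=\eA/\eM$. The large terms, collected on the right side, equal $\eA^{-1}\cL V$, where
\begin{equation}\label{L}
\cL V:=(\cL_{\mathrm A}+\mu\cL_{\mathrm M})V
=\big(-\mu\nabla\cdot u,\ \ \pz b-\nabla(b_3+\mu r),\ \ \pz u-e_z\nabla\cdot u\big).
\end{equation}

The norm of $H^k(\mathbb T^3)$ is written $\|\cdot\|_k$. A subscript $\h$ selects the $x$ and $y$ components of a vector, and $\Ph:=I-\nh\Delta_\h^{-1}\nh\cdot{}$ is the horizontal Leray projection. The average in $z$ is $\az$, and the average over $\mathbb T^3$ is $\av$. The constants $c,C>0$ never depend on $\eA$ or $\eM$. Finally,
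$X:=L^\infty([0,T];H^n)\cap\mathrm{Lip}([0,T];L^2)$.

\begin{thm}\label{main}
Fix an integer $n\ge3$, and let the parameters satisfy
\begin{equation}\label{par}
0<\eM\le\eM^0,\qquad \eA\ge c\,\eM^{1+\frac1{n-1}}.
\end{equation}
Let $V^0=(r^0,u^0,b^0)$ be parameter-dependent initial data with
\begin{equation}\label{data}
\|V^0\|_n\le C,\qquad \nabla\cdot b^0=0,\qquad \|\cL V^0\|_{n-1}\le C\eA,
\end{equation}
and with $1+\eM r^0\ge c$, which is automatic when $\eM^0$ is small.
\begin{description}
\item[Uniform Existence.] For some $T>0$ independent of the parameters, the solution of \eqref{mhd} exists on $[0,T]$, and on that interval
\begin{equation}\label{unif}
\|V\|_n+\|V_t\|_0+\sum_{j=1}^n\eM^{j-1}\min(\mu,1)^{n-1}\|\pt^jV\|_{n-j}\le C.
\end{equation}

\item[Convergence and Limit.] Suppose also that $\mu\to\ml\in[0,\infty)$ and $V^0\to\bar V^0$ in $H^n$ as $\eA,\eM\to0$. Then $V\to\bar V$ in $C^0([0,T];H^{n-\alpha})$ for each $\alpha>0$. Here $\bar V=(\bar r,\bar u,\bar b)$ is the unique $z$-independent solution in $X$, with initial value $\bar V^0$, of
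\begin{subequations}\label{lim}
\begin{align}
&(1+\ml^2)\cT\bar r+\ml\pb\bar u_3=0, &&\cT\bar u_3+\ml\pb\bar r=0,\label{lim:r}\\
&\Ph(\cT\bar u_\h-\pb\bar b_\h)=0, &&\nh\cdot\bar u_\h=0,\label{lim:u}\\
&\cT\bar b_\h-\pb\bar u_\h=0, &&\nh\cdot\bar b_\h=0,\label{lim:b}\\
&\bar b_3=\av\bar b_3^0-\ml(\bar r-\av\bar r^0),\label{lim:b3}
\end{align}
\end{subequations}
where $\cT:=\pt+\bar u_\h\cdot\nh$ and $\pb:=\bar b_\h\cdot\nh$.

\item[Rate of Convergence.] Suppose further that $\mu=\eM^\nu<1$ and
\begin{equation}\label{ratedata}
\|(r^0,u^0,b_\h^0)-(\bar r^0,\bar u^0,\bar b_\h^0)\|_{n-2}\le C\eM,
\qquad |\av(b_3^0-\bar b_3^0)|\le C\eA.
\end{equation}
Then on $[0,T]$
\begin{subequations}\label{rate}
\begin{align}
&\|(1-\Ph\az)u_\h\|_j+\|(1-\az)b_\h\|_j\notag\\
&\qquad+\|b_3-\av\bar b_3^0+\mu(\az r-\av\bar r^0)\|_j\le C\eM^{1-(j-1)\nu},\quad 0\le j\le n-1,\label{rate:F}\\
&\|(1-\az)r\|_j+\|(1-\az)u_3\|_j\le C\eM^{1-(j-1)\nu},\quad 1\le j\le n-1,\label{rate:I}\\
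&\|\Ph\az u_\h-\bar u_\h\|_{n-2}+\|\az b_\h-\bar b_\h\|_{n-2}\le C\eM,\label{rate:h}\\
&\|\az r-\bar r\|_{n-2}+\|\az u_3-\bar u_3\|_{n-2}\le C(\eM+|\mu-\ml|),\label{rate:r}\\
&\big\|\az r-\bar r-\tfrac{\mu-\ml}{1+\mu^2}\rc\big\|_{n-2}
+\|\az u_3-\bar u_3-(\mu-\ml)\uc\|_{n-2}\le C\eM.\label{rate:c}
\end{align}
\end{subequations}
The correctors $(\rc,\uc)$ are uniformly bounded in $H^{n-1}$. They vanish at $t=0$ and solve
\begin{equation}\label{cor}
\cT\rc+\mu\pb\uc=-\pb\bar u_3-(\mu+\ml)\cT\bar r,\qquad
\cT\uc+\tfrac{\mu}{1+\mu^2}\pb\rc=-\pb\bar r.
\end{equation}
\end{description}
\end{thm}

This is \cite[Theorem 1]{CJS21} with three differences. First, the rates there are stated for data
\begin{gather*}
(r^0,u_3^0)=(\bar r^0,\bar u_3^0)+\eM(r^{0,I},u_3^{0,I}),\qquad
(u_\h^0,b_\h^0)=(\bar u_\h^0,\bar b_\h^0)+\eA(u_\h^{0,F},b_\h^{0,F}),\\
b_3^0=\av\bar b_3^0-\mu(1-\av)\bar r^0+\eA b_3^{0,F},
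\end{gather*}
where the terms marked $I$ and $F$ lie in certain subspaces and are bounded in $H^n$. Such data satisfy \eqref{ratedata}. Second, \eqref{rate:r} and \eqref{rate:c} have $\eM$ in place of $\eM^{1-\max(n-5,0)\nu}$, which is an improvement for $n\ge6$. Third, one coefficient in the corrector equations has been corrected. The correction has no effect in the three-scale case $\ml=0$, and Remark~\ref{rem} shows that it is necessary when $\ml>0$.

The large operator is examined in \S\ref{s:L}, and the rates are proven in \S\ref{s:rate}. The first two parts of Theorem~\ref{main} are proven in Appendices~\ref{s:unif} and~\ref{s:conv}. Appendix~\ref{s:calc} contains the calculus inequalities and states the textbook facts about hyperbolic systems that are used.

The proof in \cite{CJS21} splits $V$ into fast, intermediate and slow modes. For the intermediate modes it constructs exact $\mu$-dependent eigenvectors of $\cL$ and estimates a pseudodifferential system for their amplitudes. For the slow modes it derives two further systems and removes their fast forcing by the time-integration method of \cite{C12,C14}. Two observations replace these steps.
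\begin{enumerate}
\item The derivative $V_z$ solves the linearized equations, as $V_t$ does, and it is $O(\eM)$ initially. Hence the energy estimate that gives existence also gives \eqref{rate:I}, with one more $z$-derivative than is required.
\item Although the available bound for $\|\cL V\|_{n-1}$ is only $C\eA\mu^{1-n}$, iterating the equation gives $\|\cL^nV\|_0\le C\eA$ with no loss. On $z$-independent functions, $\cL$ is elliptic on the complement of its kernel. Hence $\az V$ stays within $O(\eA)$ of that kernel in $H^n$, and all the slow components can be treated together by an ordinary stability estimate.
\end{enumerate}

Several ingredients come from earlier work. The norm \eqref{triple}, its uniform bound and the bounds for the initial time derivatives are from \cite[\S3]{CJS18}; they are reproven here. The kernel of $\cL$, the direct estimate \eqref{stat1} for the fast components, and the correctors are from \cite{CJS21}. Estimating a fast component through scaled time derivatives and powers of the large operator is an idea used by M\'etivier and Schochet \cite{MS01} for the non-isentropic Euler equations. The main theorems of the later three-scale papers \cite{SX22,DDM26} concern uniform bounds and convergence, and I know of no proof of the MHD rates other than the one in \cite{CJS21}.

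\section{The Large Operator and Its Kernel}\label{s:L}

Let $D=(D_0,D_1,D_2,D_3):=(\eM\pt,\partial_x,\partial_y,\pz)$. System \eqref{mhd} can be written as
\begin{equation}\label{sys}
V_t+N=\eA^{-1}\cL V,\qquad N:=\sum_{i=0}^3B_i(V,\eM)D_iV.
\end{equation}
Here $B_0$ is defined by $I+\eM B_0=A_0:=\operatorname{diag}(a,\rho I_3,I_3)$. With $g:=(p'(\rho)-1)/\eM$, the other matrices act on $W=(r',u',b')$ by
\[
\sum_{i=1}^3B_iD_iW=A_0(u\cdot\nabla)W+\Big(g\nabla\cdot u',\ \ g\nabla r'+\sum_kb_k\nabla b_k'-(b\cdot\nabla)b',\ \ (\nabla\cdot u')b-(b\cdot\nabla)u'\Big).
\]
The operator $\cL$ is skew-adjoint. The $B_i$ are symmetric, and they are smooth in $(V,\eM)$ wherever $\rho>0$. This includes $\eM=0$, where they are linear in $V$. Thus
\[
Q(V,W):=\sum_{i=1}^3B_i(V,0)D_iW
\]
is bilinear.

The divergence of \eqref{mhd:b} is $\pt(\nabla\cdot b)+\nabla\cdot(u\,\nabla\cdot b)=0$, so the constraint $\nabla\cdot b=0$ persists. Moreover,
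$r_t+\eM^{-1}\nabla\cdot(\rho u)=0$ and $\pt b_3+\nabla\cdot(b_3u-u_3b)+\eA^{-1}\nh\cdot u_\h=0$, so
\begin{equation}\label{means}
\av r=\av r^0,\qquad \av b_3=\av b_3^0.
\end{equation}

For $\mu\ge0$ define
\[
K_\mu:=\{V\in L^2:\ \pz V=0,\ \ \nh\cdot u_\h=0,\ \ b_3+\mu r\text{ is constant}\}.
\]
The orthogonal projection $\Pi_\mu$ onto $K_\mu$ is given by
\begin{equation}\label{Pi}
\begin{gathered}
u_\h\mapsto\Ph\az u_\h,\qquad (u_3,b_\h)\mapsto\az(u_3,b_\h),\\
(r,b_3)\mapsto\av(r,b_3)+\frac{(\az-\av)(r-\mu b_3)}{1+\mu^2}\,(1,-\mu).
\end{gathered}
\end{equation}
It commutes with derivatives, satisfies $\Pi_\mu\az=\Pi_\mu$, and is continuous in $\mu$ in the operator norm. By \eqref{L}, $\cL\Pi_\mu=0$, and taking adjoints gives $\Pi_\mu\cL=0$.

\begin{lem}\label{lem:L}
Uniformly for bounded $\mu$,
\begin{gather}
\|\pz(u_\h,b)\|_j+\mu\|\pz(r,u_3)\|_j\le C\|\cL V\|_j\qquad\text{if }\nabla\cdot b=0,\label{Lz}\\
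\|(\az-\Pi_\mu)V\|_n\le C\|\cL^nV\|_0.\label{ell}
\end{gather}
\end{lem}

\begin{proof}
The last block of \eqref{L} is $(\pz u_\h,-\nh\cdot u_\h)$. It controls $\pz u_\h$ and, together with the first block, $\mu\pz u_3$. The middle block has third entry $-\mu\pz r$. It also controls $\pz b$, because the divergence-free field $\pz b$ is orthogonal to gradients in $H^j$. This proves \eqref{Lz}.

Since $\az$ commutes with $\cL$ and does not increase norms, it suffices to prove \eqref{ell} for $V=\az V$. At frequency zero, $I-\Pi_\mu$ vanishes. At a horizontal frequency $\xi\ne0$, it projects onto the plane spanned by the orthonormal vectors
\[
e=\big(0,(\xi/|\xi|,0),0\big),\qquad e'=(\mu,0,e_z)/\sqrt{1+\mu^2}.
\]
The symbol of $\cL$ vanishes on the orthogonal complement of this plane. It maps $e$ to $-i\omega e'$ and $e'$ to $-i\omega e$, where $\omega=\sqrt{1+\mu^2}\,|\xi|\ge|\xi|$. Parseval's identity now gives \eqref{ell}.
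\end{proof}

\begin{lem}\label{lem:lim}
Let $U=(r,u,b)\in X$ be independent of $z$, with $\nh\cdot b_\h=0$. Then $U$ solves \eqref{lim}, with $\ml$ replaced by $\mu$ and $\bar V^0$ by $U(0)$, if and only if
\begin{equation}\label{proj}
U(t)\in K_\mu,\qquad U_t+\Pi_\mu Q(U,U)=0.
\end{equation}
\end{lem}

\begin{proof}
Both conditions imply $U(t)\in K_\mu$, so assume this. Then \eqref{proj} says that $\Pi_\mu G=0$ for $G:=U_t+Q(U,U)$. Writing a dot for $\pt+u_\h\cdot\nh$,
\[
G=\big(\dot r,\ \ \dot u-(b_\h\cdot\nh)b+\tfrac12\nabla(p''(1)r^2+|b|^2),\ \ \dot b-(b_\h\cdot\nh)u\big).
\]
By \eqref{Pi}, $\Pi_\mu G=0$ means that
\[
\Ph G_{u_\h}=0,\qquad G_{b_\h}=0,\qquad G_r=\mu G_{b_3},\qquad G_{u_3}=0,\qquad \av(G_r,G_{b_3})=0.
\]
The first two conditions are \eqref{lim:u} and \eqref{lim:b}. Since $u_\h$ and $b_\h$ are divergence free, the last says that $\av r$ and $\av b_3$ are constant in time. As $b_3+\mu r$ is constant in space, this implies \eqref{lim:b3}. Given \eqref{lim:b3}, the third and fourth conditions are \eqref{lim:r}. Conversely, \eqref{lim:r} and \eqref{lim:b3} imply that both averages are constant.
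\end{proof}

\section{Estimates for the Rate of Convergence}\label{s:rate}

For a function of time and space, define at each fixed time
\begin{equation}\label{triple}
\tn{f}_k:=\sum_{j=0}^k\|D_0^jf\|_{k-j},
\end{equation}
which is equivalent to $\sum_{|\alpha|\le k}\|D^\alpha f\|_0$. Let $\lambda:=\min(\mu,1)$. The lower bound for $\eA$ in \eqref{par} will be used in the form
\begin{equation}\label{small}
\eM\le C\lambda^{n-1}.
\end{equation}
The following lemma is proven in Appendix~\ref{s:unif}.

\begin{lem}\label{lem:en}
Under the basic hypotheses of Theorem~\ref{main}, the solution exists on a fixed interval $[0,T]$, has $\rho\ge c$ there, and satisfies
\begin{align}
\|D_0^jV_t(0)\|_{n-1-j}&\le C\lambda^{-j},&&0\le j\le n-1,\label{init}\\
\tn{V(t)}_n&\le C,\label{Vn}\\
\tn{\partial V(t)}_k&\le C\,\tn{\partial V(0)}_k,&&0\le k\le n-1,\quad\partial\in\{\pt,\pz\}.\label{lin}
\end{align}
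In particular, by \eqref{init} and \eqref{lin},
\begin{equation}\label{Vt}
\tn{V_t}_k\le C\lambda^{-k},\qquad 0\le k\le n-1.
\end{equation}
\end{lem}

In \S\S\ref{s:dyn}--\ref{s:slow} only the basic hypotheses and the boundedness of $\mu$ are assumed. Then $\lambda$ is comparable to $\mu$, and $\eA\le C\eM$. Decompose
\[
V=S+F+\widetilde V,\qquad S:=\Pi_\mu V,\qquad F:=(\az-\Pi_\mu)V,
\]
where in general $\widetilde f:=(1-\az)f$. Poincar\'e's inequality in $z$ gives
\begin{equation}\label{poin}
\|\widetilde f\|_k\le C\|f_z\|_k,\qquad \tn{\widetilde f}_k\le C\,\tn{f_z}_k.
\end{equation}
The product and composition bounds of Lemma~\ref{lem:calc} will be used freely.

\subsection{Dynamic estimate for the vertical derivative}\label{s:dyn}

\begin{thm}\label{thm:z}
On $[0,T]$,
\begin{equation}\label{Vz}
\tn{V_z}_k\le C\eM\mu^{1-k},\qquad 1\le k\le n-1.
\end{equation}
\end{thm}

\begin{proof}
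By \eqref{Lz} and \eqref{data}, $\|V_z^0\|_{n-1}\le C\eA/\mu=C\eM$. Since $D_0V_z=\eM\pz V_t$, \eqref{init} gives
\[
\tn{V_z(0)}_k\le\|V_z^0\|_k+C\eM\sum_{j=0}^{k-1}\|D_0^jV_t(0)\|_{k-j}\le C\eM\mu^{1-k}.
\]
Now apply \eqref{lin}.
\end{proof}

\subsection{Static estimates}

\begin{thm}\label{thm:stat}
On $[0,T]$,
\begin{gather}
\|(\widetilde u_\h,\widetilde b)\|_j\le C\eA\mu^{-j},\qquad 0\le j\le n-1,\label{stat1}\\
\|F\|_n\le C\eA,\qquad \|\az V_t\|_{n-1}\le C.\label{stat2}
\end{gather}
\end{thm}

\begin{proof}
By \eqref{Vn}, $\tn N_{n-1}\le C$. Hence \eqref{sys} and \eqref{Vt} give $\|\cL V\|_j\le C\eA\mu^{-j}$, and \eqref{stat1} follows from \eqref{Lz} and \eqref{poin}.

Since $\eA\pt=\mu D_0$, equation \eqref{sys} reads $(\cL-\mu D_0)V=\eA N$. The operators $\cL$ and $\mu D_0$ commute, so factoring the difference of their $n$th powers yields
\begin{equation}\label{power}
\cL^nV=\eA\Big[(\mu D_0)^{n-1}V_t+\sum_{j=0}^{n-1}\cL^{n-1-j}(\mu D_0)^jN\Big].
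\end{equation}
The $L^2$ norm of the bracket is at most $\mu^{n-1}\tn{V_t}_{n-1}+C\tn N_{n-1}$, which is bounded by \eqref{Vt}. Therefore \eqref{ell} gives $\|F\|_n\le C\eA$. Finally, the vertical average of \eqref{sys} is $\az V_t=\eA^{-1}\cL F-\az N$, and both terms on the right are bounded in $H^{n-1}$.
\end{proof}

\subsection{Equation for the slow mode}\label{s:slow}

\begin{thm}\label{thm:slow}
On $[0,T]$,
\begin{equation}\label{slow}
\|S_t+\Pi_\mu Q(S,S)\|_{n-2}\le C\eM.
\end{equation}
\end{thm}

\begin{proof}
Applying $\Pi_\mu$ to \eqref{sys} gives $S_t+\Pi_\mu\az N=0$. It therefore suffices to show that $\az N=Q(S,S)+O(\eM)$ in $H^{n-2}$. With $B_i=B_i(V,\eM)$,
\begin{equation}\label{split}
\az N=\sum_{i=0}^3(\az B_i)\,D_i\az V+\sum_{i=0}^3\az\big(\widetilde B_i\,D_i\widetilde V\big).
\end{equation}

In the first sum, the term $i=0$ is $O(\eM)$ in $H^{n-1}$ by \eqref{stat2}. Next, $B_i-B_i(V,0)$ is $\eM$ times a smooth function of $(V,\eM)$, and $B_i(\cdot,0)$ is linear. So $\az B_i=B_i(\az V,0)+O(\eM)$ in $H^n$. Also $\az V=S+O(\eA)$ in $H^n$ by \eqref{stat2}. The first sum is therefore $Q(S,S)+O(\eM)$ in $H^{n-1}$.

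For the second sum, let $0\le k\le n-2$. By \eqref{poin}, the chain rule and \eqref{Vz},
\[
\|\widetilde B_i\|_{k+1}\le C\|\pz B_i\|_{k+1}\le C\|V_z\|_{k+1}\le C\eM\mu^{-k}.
\]
Moreover,
\[
\|D_i\widetilde V\|_{n-1-k}\le C\,\tn{\widetilde V}_{n-k}\le C\mu^k.
\]
For $k=0$ the last inequality follows from \eqref{Vn}. For $k\ge1$, \eqref{poin} and \eqref{Vz} give the bound $C\eM\mu^{1-n+k}$, which is at most $C\mu^k$ by \eqref{small}. The powers of $\mu$ cancel in the product inequality \eqref{L4}, so $\|\widetilde B_iD_i\widetilde V\|_{n-2}\le C\eM$.
\end{proof}

\subsection{Comparison with the limit system}

\begin{proof}[Proof of the rate part of Theorem~\ref{main}]
Note that $\eA\mu^{-j}=\eM\mu^{1-j}=\eM^{1-(j-1)\nu}$. Thus \eqref{rate:I} follows from \eqref{poin} and \eqref{Vz}.

Put $\kappa:=\av(\bar b_3^0+\mu\bar r^0)$. By \eqref{Pi}, \eqref{means} and \eqref{ratedata}, the components of $S$ satisfy
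\begin{equation}\label{kappa}
S_{b_3}+\mu S_r=\av(b_3^0+\mu r^0)=\kappa+O(\eA).
\end{equation}
We have
\[
(1-\Ph\az)u_\h=\widetilde u_\h+F_{u_\h},\qquad
b_3+\mu\az r-\kappa=\widetilde b_3+(F_{b_3}+\mu F_r)+(S_{b_3}+\mu S_r-\kappa).
\]
Hence Theorem~\ref{thm:stat} and \eqref{kappa} give \eqref{rate:F}.

Next let $(r^\mu,u_3^\mu)$ be the solution, with initial value $(\bar r^0,\bar u_3^0)$, of the linear symmetric hyperbolic system
\begin{equation}\label{mu}
(1+\mu^2)\cT r^\mu+\mu\pb u_3^\mu=0,\qquad \cT u_3^\mu+\mu\pb r^\mu=0.
\end{equation}
It is independent of $z$ and uniformly bounded in $X$. Equations \eqref{lim:u} and \eqref{lim:b} do not contain $\ml$, so
\[
U:=\big(r^\mu,\ (\bar u_\h,u_3^\mu),\ (\bar b_\h,\kappa-\mu r^\mu)\big)
\]
solves the limit system with parameter $\mu$. By Lemma~\ref{lem:lim} it satisfies \eqref{proj}.

Since $S(0)=\az V^0-F(0)$ and $\az\bar V^0=\bar V^0$, \eqref{ratedata} and \eqref{stat2} show that the $r$, $u$ and $b_\h$ components of $S(0)-U(0)$ are $O(\eM)$ in $H^{n-2}$. By \eqref{kappa}, so is the $b_3$ component. Theorem~\ref{thm:slow} and the stability estimate of Lemma~\ref{lem:stab} now give $\|S-U\|_{n-2}\le C\eM$. Adding $F$,
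\begin{equation}\label{final}
\|\az V-U\|_{n-2}\le C\eM.
\end{equation}
As $\Ph\bar u_\h=\bar u_\h$, this proves \eqref{rate:h}.

System \eqref{cor} becomes symmetric when its second equation is multiplied by $1+\mu^2$. Its right sides are bounded in $H^{n-1}$, and hence so is its solution. Set
\[
\hat r:=\bar r+\tfrac{\mu-\ml}{1+\mu^2}\rc,\qquad \hat u_3:=\bar u_3+(\mu-\ml)\uc.
\]
By \eqref{cor} and \eqref{lim:r},
\begin{align*}
(1+\mu^2)\cT\hat r+\mu\pb\hat u_3&=(1+\ml^2)\cT\bar r+\ml\pb\bar u_3=0,\\
\cT\hat u_3+\mu\pb\hat r&=\cT\bar u_3+\ml\pb\bar r=0.
\end{align*}
Uniqueness for \eqref{mu} shows that $(\hat r,\hat u_3)=(r^\mu,u_3^\mu)$. Thus \eqref{final} contains \eqref{rate:c}, and the bound for the correctors then gives \eqref{rate:r}.
\end{proof}

\begin{rem}\label{rem}
In the arXiv text of \cite{CJS21}, the right side of the second equation in \eqref{cor} simplifies to $-\theta\,\pb\bar r$, where $\theta=(1-\mu\ml)/(1+\ml^2)$. If $\ml=0$ then $\theta=1$, and the two definitions coincide.

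If $\ml>0$, the factor $\theta$ has to be removed. In that case $\eM^{1-\max(n-5,0)\nu}$ is comparable to $\eM$, and $1-\theta\to2\ml^2/(1+\ml^2)\ne0$. Take parameters with $|\mu-\ml|/\eM\to\infty$. If both pairs of correctors satisfied \eqref{rate:c}, their difference $(\sigma,w)$ would tend to zero in $L^\infty([0,T];H^{n-2})$. But
\[
\cT w+\tfrac\mu{1+\mu^2}\pb\sigma=(\theta-1)\pb\bar r.
\]
Taking the limit in distributions would give $\pb\bar r\equiv0$, which is false whenever $\bar b_\h^0\cdot\nh\bar r^0\not\equiv0$.
\end{rem}

\appendix

\section{The Uniform Bound}\label{s:unif}

\begin{proof}[Proof of Lemma~\ref{lem:en}]
\emph{Initial values.} Solving \eqref{sys} for the time derivative gives
\[
V_t=A_0^{-1}\Big(\eA^{-1}\cL V-\sum_{i=1}^3B_iD_iV\Big),
\]
so $\|V_t(0)\|_{n-1}\le C$ by \eqref{data}. Put $\eta:=\min(\eA,\eM)=\lambda\eM$ and $\tau:=\eta\pt=\lambda D_0$. Since $\eta/\eA$ and $\eta/\eM$ are at most one, the same formula shows that $\tau V=\sum_{i=1}^3G_i(V)D_iV$, where the $G_i$ and their derivatives are bounded uniformly in the parameters on the range of the data.

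We claim that $\|\tau^jV\|_{n-j}\le C\eta$ at $t=0$ for $1\le j\le n$. The case $j=1$ was just shown. Suppose the claim holds up to some $j\le n-1$. Then $\tau^{j+1}V$ is a sum of terms
\[
G_i^{(l)}(V)[\tau^{j_1}V,\dots,\tau^{j_l}V]\,D_i\tau^{j_0}V,\qquad j_0+\dots+j_l=j.
\]
The factor $G_i^{(l)}(V)$ is bounded in $H^{n-1}$. The factor containing $\tau^{j_s}$ is bounded in $H^{n-1-j_s}$, and it is $O(\eta)$ there if $j_s\ge1$, which happens for at least one $s$. By repeated use of \eqref{prod}, the product is $O(\eta)$ in $H^{n-1-j}$. This proves the claim.

Since $D_0^jV_t=\eta^{-1}\lambda^{-j}\tau^{j+1}V$, \eqref{init} follows. By \eqref{small}, there is a fixed $R_0$ with
\[
\tn{V(0)}_n=\|V^0\|_n+\eM\tn{V_t(0)}_{n-1}\le C(1+\eM\lambda^{1-n})\le R_0.
\]

\emph{The linear estimate.} Fix $\rho_\pm>0$ such that all the initial densities lie in $[\rho_-,\rho_+]$. Consider a time interval on which
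\begin{equation}\label{boot}
\tn V_n\le R,\qquad \tfrac12\rho_-\le\rho\le2\rho_+.
\end{equation}
On it, $A_0$ and $A_0^{-1}$ are bounded independently of $R$, and $\tn{B_i}_n\le C(R)$. Let
\[
\cP:=\pt+\sum_{i=0}^3B_i(V,\eM)D_i-\eA^{-1}\cL.
\]
The coefficient of $\pt$ in $\cP$ is $A_0$, and $\pt A_0=D_0B_0$. Since the $B_i$ are symmetric and $\cL$ is skew-adjoint,
\begin{equation}\label{id}
\frac d{dt}\int Y\cdot A_0Y=\int Y\cdot\Big(\sum_{i=0}^3D_iB_i\Big)Y+2\int Y\cdot\cP Y.
\end{equation}
Here $\|D_iB_i\|_{L^\infty}\le C(R)$ because $n\ge3$. For $|\alpha|\le k\le n$, the commutator estimate \eqref{comm} gives
\[
\|\cP D^\alpha W-D^\alpha\cP W\|_0\le\sum_{i=0}^3\|[D^\alpha,B_i]D_iW\|_0\le C(R)\tn W_k.
\]
Sum \eqref{id} over $Y=D^\alpha W$ with $|\alpha|\le k$ and apply Gronwall's inequality. The result is that
\begin{equation}\label{gron}
\tn{\cP W}_k\le C(R)\tn W_k\quad\text{implies}\quad
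\tn{W(t)}_k\le C_0e^{C_1(R)t}\,\tn{W(0)}_k,
\end{equation}
where $C_0\ge1$ is independent of $R$.

\emph{Application to $V$.} Since $\cP V=0$, \eqref{gron} applies to $W=V$ with $k=n$. Also $|\rho_t|=|D_0r|\le CR$. Take $R:=4C_0R_0$, and choose $T$ so that $e^{C_1(R)T}\le2$ and $CRT\le\rho_-/4$. For $t\le T$, the bounds \eqref{boot} then improve to $\tn V_n\le R/2$ and $\frac34\rho_-\le\rho\le\frac54\rho_+$. By continuity and the continuation principle, the solution exists and satisfies \eqref{boot} on $[0,T]$. This proves \eqref{Vn}.

\emph{Application to $V_t$ and $V_z$.} For $\partial\in\{\pt,\pz\}$, differentiating $\cP V=0$ gives
\[
\cP(\partial V)=-\sum_{i=0}^3\big(\nabla_VB_i\cdot\partial V\big)D_iV.
\]
Both $\nabla_VB_i$ and $D_iV$ are bounded in $\tn\cdot_{n-1}$. Hence $\tn{\cP\partial V}_k\le C\tn{\partial V}_k$ for $k\le n-1$, by \eqref{prod}. Now \eqref{gron} gives \eqref{lin}.
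\end{proof}

The sum over $j$ in \eqref{unif} equals $\lambda^{n-1}\tn{V_t}_{n-1}$. So \eqref{Vn}, together with \eqref{Vt} for $k=0$ and $k=n-1$, proves the uniform existence part of Theorem~\ref{main}.

\section{Stability and Convergence}\label{s:conv}

\begin{lem}\label{lem:stab}
Let $S,U\in X$ take values in $K_\mu$ and have $H^n$ norms at most $R$. Suppose that $U$ solves \eqref{proj} and that $S_t+\Pi_\mu Q(S,S)=f\in L^\infty([0,T];H^{n-2})$. Then
\[
\sup_{[0,T]}\|S-U\|_{n-2}\le C(R,T)\Big(\|S(0)-U(0)\|_{n-2}+\|f\|_{L^\infty([0,T];H^{n-2})}\Big).
\]
\end{lem}

\begin{proof}
The difference $E:=S-U$ satisfies $E_t=f-\Pi_\mu[Q(S,E)+Q(E,U)]$. Apply a spatial derivative $\partial^\alpha$ with $|\alpha|\le n-2$ and pair with $\partial^\alpha E$. The projection drops out because $\partial^\alpha E\in K_\mu$. Symmetry and integration by parts give
$|\int\partial^\alpha E\cdot Q(S,\partial^\alpha E)|\le CR\|E\|_{n-2}^2$. By \eqref{comm} and \eqref{prod},
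\[
\|\partial^\alpha Q(S,E)-Q(S,\partial^\alpha E)\|_0+\|Q(E,U)\|_{n-2}\le CR\|E\|_{n-2}.
\]
Thus $\frac d{dt}\|E\|_{n-2}^2\le CR\|E\|_{n-2}^2+2\|f\|_{n-2}\|E\|_{n-2}$, and Gronwall's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of the convergence part of Theorem~\ref{main}]
Take any sequence of parameters tending to zero. Along it $\mu$ is bounded, so Theorems~\ref{thm:z}--\ref{thm:slow} apply. By \eqref{unif}, the Arzel\`a--Ascoli theorem and interpolation, a subsequence of the solutions converges in $C^0([0,T];H^{n-\alpha})$ for all $\alpha>0$. Its limit $\bar V$ belongs to $X$, has initial value $\bar V^0$, and satisfies $\nabla\cdot\bar b=0$.

By \eqref{poin}, \eqref{Vz} and \eqref{stat2}, $\|V-S\|_1\le C\eM$. Since $S=\Pi_\mu V$ is bounded in $H^n$, it converges to $\bar V$ in the same spaces. As $\Pi_\mu\to\Pi_{\ml}$, it follows that $\bar V(t)\in K_{\ml}$. Passing to the limit in \eqref{slow} in the sense of distributions gives $\bar V_t+\Pi_{\ml}Q(\bar V,\bar V)=0$. By Lemma~\ref{lem:lim}, $\bar V$ solves \eqref{lim}.

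Lemmas~\ref{lem:lim} and~\ref{lem:stab} show that this solution is unique in $X$. Hence the whole family converges.
\end{proof}

\section{Calculus Inequalities and Standard Facts}\label{s:calc}

\begin{lem}\label{lem:calc}
Let $n\ge3$, and let all indices be nonnegative integers. With constants independent of $\eM$,
\begin{align}
\tn{fg}_k&\le C\,\tn f_l\,\tn g_m&&\text{if }k\le\min(l,m)\text{ and }l+m\ge k+2,\label{prod}\\
\|[D^\alpha,f]D_ig\|_0&\le C\,\tn f_n\,\tn g_k&&\text{if }|\alpha|\le k\le n,\label{comm}\\
\|fg\|_{n-2}&\le C\sum_{k=0}^{n-2}\|f\|_{k+1}\|g\|_{n-1-k}.\label{L4}
\end{align}
If $G$ is smooth, then $\tn{G(V)}_n$ is bounded in terms of $\tn V_n$ and of bounds for $G,\dots,G^{(n)}$ on the range of $V$. The same statements hold with $\|\cdot\|$ in place of $\tn\cdot$ when only spatial derivatives occur.
\end{lem}

\begin{proof}
The embeddings $H^2\subset L^\infty$ and $H^1\subset L^4$ give $\|vw\|_0\le C\|v\|_s\|w\|_{s'}$ for nonnegative integers with $s+s'\ge2$. Apply this to each term of the Leibniz expansion, as follows.
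\begin{itemize}
\item In \eqref{prod} the terms are $D^\beta f\,D^\gamma g$ with $|\beta|+|\gamma|\le k$. Take $(s,s')=(l-|\beta|,m-|\gamma|)$.
\item In \eqref{comm} they are $D^\beta f\,D^\gamma D_ig$ with $|\beta|\ge1$ and $|\beta|+|\gamma|\le k$. Take $(s,s')=(n-|\beta|,k-1-|\gamma|)$.
\item In \eqref{L4} take $s=s'=1$.
\end{itemize}
The composition bound follows by induction on $k\le n-1$ from
\[
\tn{G(V)}_{k+1}\le C\|G(V)\|_0+C\sum_i\tn{G'(V)D_iV}_k\le C\|G(V)\|_0+C\,\tn{G'(V)}_k\,\tn V_n.\qedhere
\]
\end{proof}

The proofs also use three classical facts about symmetric hyperbolic systems; see \cite{K75} and \cite[Chapter 2]{M84}. None of them involves a singular limit.
\begin{enumerate}
\item For fixed $\eA,\eM$ and $H^n$ data with positive density, \eqref{sys} has a unique local solution in $\bigcap_{j=0}^nC^j_tH^{n-j}$. It continues as long as its $H^n$ norm stays bounded and $\rho$ stays bounded away from zero.
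\item For $C^1$ coefficients, the energy identity \eqref{id} holds whenever $Y$ and $\cP Y$ belong to $C^0_tL^2$. This follows from Friedrichs' mollifier lemma.
\item Consider a linear symmetric hyperbolic system whose spatial coefficients lie in $X$ and in which $\pt$ is multiplied by a constant positive definite matrix. For data in $H^k$ and forcing in $L^\infty([0,T];H^k)$, with $1\le k\le n$, it has a unique solution in $L^\infty([0,T];H^k)$. The solution is bounded in terms of $T$, the norms of the coefficients, data and forcing, and bounds for that matrix and its inverse.
\end{enumerate}

\end{document}
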